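\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cancel,enumitem,fullpage,hyperref}
\setlist{nosep}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{qst}[thm]{Question}

\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sR}{\mathscr R}
\newcommand{\sS}{\mathscr S}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\AL}{\mathscr{A\!L}}
\newcommand{\ED}{\mathscr{E\!D}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\cf}{\mathrm{cf}}
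\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\gbs}{{}^\kappa\kappa}
\newcommand{\nnii}{\mathrel{\cancel{\ni^\infty}}}
\newcommand{\neqi}{\mathrel{\cancel{=^\infty}}}
\newcommand{\binf}[1]{\fb_\kappa^{#1}(\nnii)}
\newcommand{\dinf}[1]{\fd_\kappa^{#1}(\nnii)}

\title{\scshape Many Antilocalisation Cardinals on\\ Bounded Generalised Baire Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be strongly inaccessible. Van der Vlugt separated finitely many anti-avoidance cardinals on bounded subspaces of $\gbs$. He asked whether infinitely many can be distinct, and whether even two of the dual antilocalisation cardinals can be. We show that either family can take $2^\kappa$ many values. We also characterise the assignments of regular values that can be forced over a model of $\GCH$: for both families at once when the parameters are sparse, and for the antilocalisation cardinals up to $\fb_\kappa$ when the parameters are arbitrary. Finally, relative to a supercompact cardinal, both families can take $2^\kappa$ many values in a single model. This last statement implies that $\GCH$ fails on a club subset of $\kappa$.
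\end{abstract}

\section{Introduction}

A slalom offers, at each natural number, a small set of guesses for the value of a function. Counting the slaloms that are needed to guess every element of $\prod_{n\in\omega}b(n)$, either almost always or infinitely often, leads to the localisation and antilocalisation cardinals and to their duals. These cardinals depend on the bound $b$ and on the width $h$ of the slaloms. Goldstern \& Shelah \cite{GS93} separated $\aleph_1$ many of them, and Cardona, Klausner \& Mej\'ia \cite{CKM} eventually showed that all four kinds can take $2^{\aleph_0}$ many values in one model.

The definitions remain meaningful when $\omega$ is replaced by an inaccessible cardinal $\kappa$. Brendle, Brooke-Taylor, Friedman \& Montoya \cite{BBFM} separated two localisation cardinals on $\gbs$, and van der Vlugt \cite{vdVsep} separated $\kappa^+$ many. In \cite{vdV}, van der Vlugt studied the bounded spaces $\prod_{\alpha\in\kappa}b(\alpha)$. There, each of domination, eventual difference, localisation and antilocalisation gives a family of $\fb$-cardinals and a dual family of $\fd$-cardinals. He again obtained $\kappa^+$ many distinct localisation cardinals, but only finitely many distinct anti-avoidance cardinals $\dinf{b,h}$. The last two questions of \cite{vdV} ask whether infinitely many of these can be distinct, and whether two cardinals $\binf{b,h}$, or two cardinals $\fb_\kappa^{b,h}(\in^*)$, can be separated at all. Ros{\l}anowski \cite{Ros} has since studied club versions of these cardinals, and gave reasons to suspect that separating the cardinals $\binf{b,h}$ might need much more than an inaccessible.

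The aim of this article is to answer these questions, and to find out to what extent the theorem of Cardona, Klausner \& Mej\'ia holds at $\kappa$. We prove three things.

First, an inaccessible suffices to obtain $2^\kappa$ many distinct cardinals $\dinf{b,h}$, together with any number of distinct cardinals $\binf{b,h}$ that is prescribed in advance. With a second inaccessible we obtain $2^\kappa$ many distinct cardinals $\binf{b,h}$. Either of $b$ and $h$ may be kept fixed, and the other three pairs of families take just as many values in the same models (Theorem \ref{many}).

Second, we determine which assignments of regular values can be forced over a model of $\GCH$ without changing cofinalities or adding short sequences. For sparse parameters, which grow quickly along a common scale, there is an explicit criterion that treats $\binf{b,h}$ and $\dinf{b,h}$ simultaneously (Theorem \ref{easton sparse}). For arbitrary nontrivial parameters, there is an exact criterion for the $\fb$-cardinals, provided that their values do not exceed the unbounding number of $\gbs$ (Theorem \ref{easton general}).

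Third, the full analogue of the classical theorem is consistent relative to a supercompact cardinal: all eight families can take $2^\kappa$ many values at once (Theorem \ref{radin}). Here large cardinals cannot be avoided. If $2^\nu=\nu^+$ for stationarily many $\nu<\kappa$, then every $\fb$-cardinal is at most every $\fd$-cardinal, whatever the parameters, and the analogue is false (Corollary \ref{no both}).

Section \ref{s:notation} fixes notation and introduces a game that compares relational systems on bounded intervals. Section \ref{s:relations} contains the $\mathsf{ZFC}$ results, and section \ref{s:consistency} the forcing constructions. In section \ref{s:discussion} we describe what remains open.

\section{Notation \& Definition of Concepts}\label{s:notation}

Throughout, $\kappa$ is strongly inaccessible, and \textbf{almost all} $\alpha$ means all sufficiently large $\alpha<\kappa$. Stronger forcing conditions are smaller.

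\subsection{Cardinal Characteristics \& Product Systems}

In a \textbf{relational system} $\sR=\langle X,Y,\sqsubset\rangle$, we call the elements of $X$ \textbf{challenges} and those of $Y$ \textbf{responses}, and we say that $y$ \textbf{meets} $x$ if $x\sqsubset y$. A set of challenges is \textbf{bounded} if one response meets all its members. We write $\fb(\sR)$ for the least size of an unbounded set, and $\fd(\sR)$ for the least size of a set of responses that together meet all challenges. We write $\sR\preceq\sR'$ if there are maps $\rho_-:X\to X'$ and $\rho_+:Y'\to Y$ such that $\rho_-(x)\sqsubset'y'$ implies $x\sqsubset\rho_+(y')$. Then $\fb(\sR')\le\fb(\sR)$ and $\fd(\sR)\le\fd(\sR')$, see \cite{Blass}. If also $\sR'\preceq\sR$, we write $\sR\equiv\sR'$.

Our parameters are nondecreasing cardinal-valued functions $b,h\in\gbs$ such that $b(\alpha)$ is infinite and $2\le h(\alpha)\le b(\alpha)$. The set of \textbf{slaloms} is $\Loc^{b,h}_\kappa=\prod_{\alpha<\kappa}[b(\alpha)]^{<h(\alpha)}$. As in \cite{vdV}, we consider the following systems and cardinals:
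\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\sD_b=\langle\prod b,\prod b,\le^*\rangle & \fb^b_\kappa(\le^*) & \fd^b_\kappa(\le^*)\\[2pt]
\ED_b=\langle\prod b,\prod b,\neqi\rangle & \fb^b_\kappa(\neqi) & \fd^b_\kappa(\neqi)\\[2pt]
\sL_{b,h}=\langle\prod b,\Loc^{b,h}_\kappa,\in^*\rangle & \fb^{b,h}_\kappa(\in^*) & \fd^{b,h}_\kappa(\in^*)\\[2pt]
\AL_{b,h}=\langle\Loc^{b,h}_\kappa,\prod b,\nnii\rangle & \binf{b,h} & \dinf{b,h}
\end{array}
\]
The four relations state that $\le$, $\ne$, $\in$ and $\not\ni$, respectively, hold at almost all $\alpha$. We refer to the two columns of cardinals as the \textbf{$\fb$-side} and the \textbf{$\fd$-side}. We will also need the system $\sD=\langle\gbs,\gbs,\le^*\rangle$, and we put $\fb_\kappa=\fb(\sD)$.

\begin{dfn}
A \textbf{product system} $\sR$ is given by relational systems $\langle X_\alpha,Y_\alpha,\sqsubset_\alpha\rangle$ for $\alpha<\kappa$, where $X_\alpha,Y_\alpha\subseteq V_\kappa$ are nonempty. A response $y\in\prod_\alpha Y_\alpha$ meets a challenge $x\in\prod_\alpha X_\alpha$ if $x(\alpha)\sqsubset_\alpha y(\alpha)$ for almost all $\alpha$.

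We call $\sR$ \textbf{admissible} if there is a club $C_{\sR}\subseteq[\omega,\kappa)$ such that for $\delta\in C_{\sR}$ and $\alpha\ge\delta$ every subset of $X_\alpha$ of size at most $|\delta|$ is bounded. We call $\sR$ \textbf{nontrivial} if in addition $X_\alpha,Y_\alpha\in V_\kappa$ and $X_\alpha$ is unbounded for each $\alpha$.

For $\delta<\gamma<\kappa$, the system $\sR\res[\delta,\gamma)$ has challenges $\prod_{\alpha\in[\delta,\gamma)}X_\alpha$ and responses $\prod_{\alpha\in[\delta,\gamma)}Y_\alpha$, and the relation is required to hold at every $\alpha\in[\delta,\gamma)$.
\end{dfn}

By diagonalisation, any $\kappa$ many challenges of an admissible system are bounded. The four systems above are nontrivial exactly for the parameters that are found to be nontrivial in \cite[section 3]{vdV}. The system $\sD$ is admissible. So is the \textbf{Cohen system} $\sC$, in which $X_\alpha=\{0\}$, $Y_\alpha=V_\kappa$, the relation always holds, and $C_{\sC}=[\omega,\kappa)$.

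\subsection{A Local Game}

The following game is a transfinite form of the sequential composition of relational systems from \cite{Blass}, restricted to bounded intervals.

\begin{dfn}
Let $\sR$ be nontrivial, let $\langle\sS_i\mid i\in a\rangle$ be admissible systems indexed by a set of ordinals, and let $\delta<\gamma\le\gamma'<\kappa$. The game $\mathcal G_{\delta,\gamma,\gamma'}(\sR,\langle\sS_i\mid i\in a\rangle)$ has one round for each $i\in a$, in increasing order. In round $i$:
\begin{itemize}
\item the player Cut assigns to each challenge $x$ of $\sR\res[\delta,\gamma)$ a set $\psi_i(x)$ of at most $|\delta|$ challenges of $\sS_i\res[\delta,\gamma')$;
\item the player Choose then picks a response $v_i$ of $\sS_i\res[\delta,\gamma')$.
\end{itemize}
A challenge $x$ \textbf{survives} round $i$ if $v_i$ meets every member of $\psi_i(x)$. Cut wins if the set of challenges that survive all rounds is bounded in $\sR\res[\delta,\gamma)$.
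\end{dfn}

\begin{dfn}\label{generated}
A nontrivial system $\sR$ is \textbf{generated} by a family $\cF$ of admissible systems if there are
\begin{itemize}
\item a sequence $\langle\sS_i\mid i<\eta\rangle$ of members of $\cF$, with $\eta<\kappa^+$,
\item a continuous nondecreasing sequence $\langle a_\delta\mid\delta<\kappa\rangle$ in $[\eta]^{<\kappa}$, and
\item a club $C\subseteq[\omega,\kappa)$,
\end{itemize}
such that for all $\delta\in C$ and $\gamma\in(\delta,\kappa)$ there is $\gamma'$ for which Cut has a winning strategy in $\mathcal G_{\delta,\gamma,\gamma'}(\sR,\langle\sS_i\mid i\in a_\delta\rangle)$.
\end{dfn}

\begin{lmm}\label{basic}
Let $\sR$ be nontrivial.
\begin{enumerate}
\item $\sR$ is not generated by $\varnothing$.
\item If $\sR$ is generated by $\cF\cup\{\sD\}$, then it is generated by $\cF$.
\item If $\sR$ is generated by $\cF$, this remains true in every ${<}\kappa$-distributive extension.
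\end{enumerate}
\end{lmm}
\begin{proof}
(1) If there are no rounds, every challenge survives.

(2) In a round with $\sS_i=\sD$, Cut names fewer than $\kappa$ challenges in total, so some response lets every $x$ survive. Cut can simulate these rounds privately, using such responses.

(3) The extension contains no new moves and no new plays.
\end{proof}

\section{Relations Between Cardinals}\label{s:relations}

We first show that the game yields inequalities. We then make it explicit for sparse parameters, and finally we compare the $\fb$-side with the $\fd$-side.

\subsection{Generated Systems}

\begin{thm}\label{necessity}
If $\sR$ is generated by $\cF$, then $\fb(\sR)\ge\min(\{\fb_\kappa\}\cup\{\fb(\sS)\mid\sS\in\cF\})$.
\end{thm}
\begin{proof}
Fix witnesses to Definition \ref{generated}, including a function $(\delta,\gamma)\mapsto\gamma'$ and winning strategies. Let $E_0$ be the club of points of $C$ that are closed under this function. Let $\mathcal X$ be a set of challenges of $\sR$ whose size is less than the stated minimum. For a club $E$ and $\delta\in E$, let $I^E_\delta=[\delta,\min(E\setminus(\delta+1)))$.

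\smallskip\noindent\emph{Claim.} For every club $E\subseteq E_0$ there are a response $y$ of $\sR$ and a club $E'\subseteq E$ with the following property: for each $x\in\mathcal X$ and almost all $\delta\in E'$, we have $x(\alpha)\sqsubset_\alpha y(\alpha)$ for all $\alpha\in I^E_\delta$.

\smallskip
For a limit point $\delta$ of $E$, let $\gamma$ be its successor in $E$, let $\mathcal G_\delta$ be the game associated with $\delta$ and $\gamma$, and put $J_\delta=[\delta,\gamma')$. The intervals $J_\delta$ are pairwise disjoint, because $\gamma'$ lies below the successor of $\gamma$ in $E$. We play all the games $\mathcal G_\delta$ together, by recursion on $i<\eta$, with Cut following the winning strategies.

At step $i$, consider those $\delta$ for which $i\in a_\delta$. For $x\in\mathcal X$, let $\langle z^\delta_{x,i,\varepsilon}\mid\varepsilon<\delta\rangle$ be challenges of $\sS_i\res J_\delta$ that include all those that Cut assigns to $x\res I^E_\delta$ in round $i$ of $\mathcal G_\delta$. For $\varepsilon<\kappa$, let $z_{x,i,\varepsilon}$ be a challenge of $\sS_i$ that extends $z^\delta_{x,i,\varepsilon}$ for all these $\delta>\varepsilon$. As $|\mathcal X|\cdot\kappa<\fb(\sS_i)$, some response $v_i$ of $\sS_i$ meets every $z_{x,i,\varepsilon}$. We let Choose play $v_i\res J_\delta$ in $\mathcal G_\delta$.

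Cut wins each game, so there is $y$ such that each $y\res I^E_\delta$ bounds the survivors of $\mathcal G_\delta$. Given $x\in\mathcal X$, let $\beta(i,\varepsilon)<\kappa$ be a point from which on $v_i$ meets $z_{x,i,\varepsilon}$ at every coordinate. By continuity of $\langle a_\delta\mid\delta<\kappa\rangle$, there is a club $C_x$ of limit points $\delta$ of $E$ such that $\beta(i,\varepsilon)<\delta$ for all $i\in a_\delta$ and $\varepsilon<\delta$. For $\delta\in C_x$, the challenge $x\res I^E_\delta$ survives $\mathcal G_\delta$. Since $|\mathcal X|<\fb_\kappa$, one function $g$ eventually dominates all the maps $\alpha\mapsto\min(C_x\setminus\alpha)$. Let $E'$ be the club of limit ordinals in $E$ that are closed under $g$. Then $E'\setminus C_x$ is bounded in $\kappa$ for each $x$, which proves the claim.

\smallskip
The claim says nothing about the intervals $I^E_\delta$ with $\delta\notin E'$, so we apply it $\omega$ times. Let $y_n$ and $E_{n+1}$ be obtained from $E_n$, and let $E_\omega=\bigcap_nE_n$. For $\alpha\ge\min E_\omega$, the ordinals $\delta_n=\max(E_n\cap(\alpha+1))$ are nonincreasing. Pick $n$ with $\delta_n=\delta_{n+1}$ and put $y(\alpha)=y_n(\alpha)$. Then
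\[
\alpha\in I^{E_n}_{\delta_n},\qquad \delta_n\in E_{n+1},\qquad \delta_n\ge\max(E_\omega\cap(\alpha+1)).
\]
For a fixed $x\in\mathcal X$, the exceptional $\delta$ from all $\omega$ applications of the claim form a bounded subset of $\kappa$. Hence $x(\alpha)\sqsubset_\alpha y(\alpha)$ for almost all $\alpha$, and $y$ bounds $\mathcal X$.
\end{proof}

\subsection{Sparse Parameters}

In this subsection we assume $\GCH$ below $\kappa$, and we fix an arbitrary strictly increasing sequence $\langle\theta_\alpha\mid\alpha<\kappa\rangle$ of infinite cardinals below $\kappa$.

\begin{dfn}
A pair $(b,h)$ is \textbf{sparse} if for every $\alpha$ the cardinals $h(\alpha)\le b(\alpha)$ are regular, $b(\alpha)<\theta_{\alpha+1}$, and $\sigma^{\theta_\alpha}<h(\alpha)$ for all $\sigma<h(\alpha)$.

A set $\cQ$ of sparse pairs \textbf{covers} $(b,h)$ if $|\cQ|<\kappa$ and for almost all $\alpha$ there is $(b',h')\in\cQ$ with
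\[
h(\alpha)\le h'(\alpha)\le b'(\alpha)\le b(\alpha).
\]
\end{dfn}

For instance, if $\theta_\alpha=\aleph_{\omega\cdot\alpha}$, the permitted values at $\alpha$ are the cardinals $\theta_\alpha^{+n}$ with $2\le n<\omega$.

\begin{lmm}\label{sparse zfc}
Let $(b,h)$ be sparse. Then $\cf(\dinf{b,h})>\kappa$. If $\cQ$ covers $(b,h)$, then
\[
\binf{b,h}\ge\min_{(b',h')\in\cQ}\binf{b',h'}\qquad\text{and}\qquad\dinf{b,h}\le\prod_{(b',h')\in\cQ}\dinf{b',h'}.
\]
\end{lmm}
\begin{proof}
Call $F\subseteq\prod b$ small if there is a slalom $\varphi$ such that each $f\in F$ has $f(\alpha)\in\varphi(\alpha)$ cofinally often. Then $\dinf{b,h}$ is the least size of a set that is not small. Singletons are small. So are unions of $\kappa$ small sets, since $\alpha\mapsto\bigcup_{i<\alpha}\varphi_i(\alpha)$ is a slalom whenever the $\varphi_i$ are. This gives the first assertion.

For almost all $\alpha$, select a member of $\cQ$ that witnesses covering at $\alpha$. Given $\varphi\in\Loc^{b,h}_\kappa$ and $q=(b',h')\in\cQ$, let $\varphi_q(\alpha)=\varphi(\alpha)\cap b'(\alpha)$ if $q$ is selected at $\alpha$, and $\varphi_q(\alpha)=\varnothing$ otherwise. Then $\varphi_q\in\Loc^{b',h'}_\kappa$. Given responses $\langle f_q\mid q\in\cQ\rangle$, let $f\in\prod b$ agree with $f_q$ wherever $q$ is selected. If $\varphi_q\nnii f_q$ for all $q$, then $\varphi\nnii f$, because $|\cQ|<\kappa$. Both inequalities follow.
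\end{proof}

\begin{lmm}\label{sparse game}
Let $(b,h)$ be sparse and let $\cP$ be a set of sparse pairs. If no subset of $\cP$ covers $(b,h)$, then $\AL_{b,h}$ is not generated by $\{\AL_{b',h'}\mid(b',h')\in\cP\}$.
\end{lmm}
\begin{proof}
Suppose otherwise, and take witnesses to Definition \ref{generated}, with $\sS_i=\AL_{b_i,h_i}$. Fix $\delta\in C$. Since $\{(b_i,h_i)\mid i\in a_\delta\}$ does not cover $(b,h)$, there is $\alpha\ge\max\{\delta,|a_\delta|\}$ such that each $i\in a_\delta$ satisfies $h_i(\alpha)<h(\alpha)$ or $b_i(\alpha)>b(\alpha)$. Put
\[
\sigma=\bigl(\theta_\alpha+\sup\{h_i(\alpha)\mid i\in a_\delta\text{ and }h_i(\alpha)<h(\alpha)\}\bigr)^{\theta_\alpha}.
\]
Then $\sigma^{\theta_\alpha}=\sigma<h(\alpha)$. Fix $\gamma'$ and a winning strategy of Cut for $\gamma=\alpha+1$. The set $X$ of challenges of $\AL_{b,h}\res[\delta,\gamma)$ has size $b(\alpha)$.

We claim that after any move $\psi_i$ of Cut there is a list of $\sigma$ responses such that each $x\in X$ survives at least one of them. For $x\in X$ and $\beta\in[\delta,\gamma')$, the set $Z_x(\beta)=\bigcup\{z(\beta)\mid z\in\psi_i(x)\}$ has size less than $h_i(\beta)$. We define a response $v_x$ that avoids these sets.
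\begin{itemize}
\item If $b_i(\beta)>b(\alpha)$, let $v_x(\beta)$ be the least ordinal outside $\bigcup_{x'\in X}Z_{x'}(\beta)$. It lies below $b_i(\beta)$ by regularity, and it does not depend on $x$.
\item Otherwise let $v_x(\beta)$ be the least ordinal outside $Z_x(\beta)$. In this case $\beta\le\alpha$ and $v_x(\beta)<h_i(\beta)\le\sigma$.
\end{itemize}
There are at most $\sigma^{\theta_\alpha}=\sigma$ different responses $v_x$, as claimed.

Fix such a list for every position of the game. Each function from $a_\delta$ to $\sigma$ now determines a play against the strategy of Cut, and each $x\in X$ survives one of these plays. Thus $X$ is a union of $\sigma$ bounded sets. Let $y_\rho$ for $\rho<\sigma$ be bounds for them. As $\sigma<h(\alpha)$, there is $x\in X$ with $x(\alpha)=\{y_\rho(\alpha)\mid\rho<\sigma\}$. No $y_\rho$ meets $x$, a contradiction.
\end{proof}

\subsection{Comparing the Two Sides}

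We no longer assume $\GCH$ below $\kappa$. The next notion is a form of Sierpi\'nski's onto mapping principle, and its derivation from an instance of $\GCH$ is his classical argument, see \cite{Miller}.

\begin{dfn}
A \textbf{Sierpi\'nski sequence} for an infinite cardinal $\nu$ is a sequence $\langle x_\beta\mid\beta<\nu^+\rangle$ of functions from $\nu$ to $\nu^+$ with the following property: if $y$ is a partial function from $\nu$ to $\nu^+$ with $|y|=\nu$, then $\{\beta\mid x_\beta\cap y=\varnothing\}$ is bounded in $\nu^+$.
\end{dfn}

\begin{lmm}\label{sierpinski}
If $2^\nu=\nu^+$, there is a Sierpi\'nski sequence for $\nu$. Any Sierpi\'nski sequence for $\nu$ remains one after a cardinal-preserving forcing that has size at most $\nu$, or that is a union of fewer than $\cf(\nu)$ linked sets.
\end{lmm}
\begin{proof}
If $2^\nu=\nu^+$, enumerate the relevant partial functions as $\langle y_\beta\mid\beta<\nu^+\rangle$. Given $\beta$, pick distinct points from the domains of the $y_{\beta'}$ with $\beta'\le\beta$, by a recursion of length at most $\nu$. Let $x_\beta$ agree with each $y_{\beta'}$ at its point.

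Now let $\dot y$ name a partial function of size $\nu$. It suffices to find at most $\nu$ partial functions of size $\nu$ in the ground model such that, whenever some $p$ forces $x_\beta\cap\dot y=\varnothing$, one of them is disjoint from $x_\beta$. For each $p$ there are $\nu$ many $i<\nu$ for which some $q_i\le p$ forces a pair $(i,v_i)$ into $\dot y$. If the forcing has size at most $\nu$, we take for each $p$ the function $i\mapsto v_i$.

In the second case, let $y_Q$ be the set of pairs that some member of the linked piece $Q$ forces into $\dot y$. This is a partial function. Given $p$, some piece $Q$ contains $q_i$ for $\nu$ many $i$. Then $|y_Q|=\nu$, and every member of $Q$ is compatible with $p$. So $y_Q$ is disjoint from $x_\beta$ whenever $p$ forces $x_\beta\cap\dot y=\varnothing$.
\end{proof}

\begin{lmm}\label{collapse}
Let $\langle\nu_i\mid i<\kappa\rangle$ be infinite cardinals below $\kappa$, each with a Sierpi\'nski sequence, such that $\nu_i>\sup_{j<i}\nu_j$. Let $I_i=[\sup_{j<i}\nu_j,\nu_i)$. Put $e(i)=\nu_i^+$, and $\hat e(\alpha)=\nu_i^+$ for $\alpha\in I_i$. Then
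\[
\sD_e\equiv\sL_{e,e}\equiv\AL_{e,e}\equiv\ED_{\hat e},
\]
and these systems are nontrivial.
\end{lmm}
\begin{proof}
The intervals $I_i$ partition $\kappa$, and $|I_i|=\nu_i$. Nontriviality follows from $e(i)>i$ and $\hat e(\alpha)>\alpha$. The first three systems are equivalent because $e$ takes regular values, as shown in \cite[section 4.1]{vdV}.

For $\ED_{\hat e}\preceq\sD_e$, let $\rho_-(g)(i)=\sup g[I_i]+1$, and let $\rho_+(f)$ have the constant value $f(i)$ on $I_i$. For $\sD_e\preceq\ED_{\hat e}$, take a Sierpi\'nski sequence $\langle x^i_\beta\mid\beta<\nu_i^+\rangle$ for each $i$, with its functions transferred to the domain $I_i$. Put $\rho_-(f)=\bigcup_ix^i_{f(i)}$ and $\rho_+(y)(i)=\sup\{\beta\mid x^i_\beta\cap y=\varnothing\}$. If $\rho_-(f)\neqi y$, then $f\le^*\rho_+(y)$.
\end{proof}

\begin{thm}\label{middle}
Suppose that $2^\nu=\nu^+$ for stationarily many $\nu<\kappa$. For every $b^*\in\gbs$ there is a nontrivial system $\sD_e$ such that $\sD_e\preceq\sR$ whenever $\sR$ is one of $\sD_b$, $\ED_b$, $\sL_{b,h}$, $\AL_{b,h}$ with $b\le b^*$. In particular, the regular cardinal $\lambda=\fb(\sD_e)$ satisfies $\fb(\sR)\le\lambda\le\fd(\sR)$ for all these $\sR$.
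\end{thm}
\begin{proof}
Choose cardinals $\nu_i>\sup_{j<i}\nu_j$ that are closed under $b^*$ and satisfy $2^{\nu_i}=\nu_i^+$. Define $e$ and $\hat e$ as in Lemma \ref{collapse}, so that $b^*\le\hat e$. Truncating challenges shows that $\ED_{\hat e}\preceq\ED_b$. Moreover $\ED_b\preceq\sD_b$ by adding $1$ to responses, $\ED_b\preceq\AL_{b,h}$ by viewing a function as a slalom of singletons, and $\ED_b\preceq\sL_{b,h}$ by choosing values outside a slalom. Since $\sD_e\equiv\ED_{\hat e}$, this proves the first assertion. Finally, $\sD_e$ is a preorder without a largest element, so $\fb(\sD_e)$ is regular and $\fb(\sD_e)\le\cf(\fd(\sD_e))$.
\end{proof}

\begin{crl}\label{no both}
Suppose that $2^\nu=\nu^+$ for stationarily many $\nu<\kappa$. Then every cardinal on the $\fb$-side is at most every cardinal on the $\fd$-side. If the $\fb$-side takes $2^\kappa$ many values, then every cardinal on the $\fd$-side equals $2^\kappa$, and $2^\kappa$ is weakly inaccessible.
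\end{crl}
\begin{proof}
For the first assertion, apply Theorem \ref{middle} to the maximum of the two bounds involved. If the $\fb$-side takes $2^\kappa$ many values, then $2^\kappa$ is a limit cardinal and is the supremum of these values. Hence the $\fd$-side is constantly $2^\kappa$. Each value on the $\fb$-side is at most $\cf(\fd(\sD_e))=\cf(2^\kappa)$ for a suitable $e$, so $2^\kappa$ is regular.
\end{proof}

\section{Consistency of Strict Inequalities}\label{s:consistency}

The separations of parameters in \cite{vdV} use products of tree forcings. We instead iterate forcing notions of Hechler type, like those of \cite[section 3]{vdV}, and let each iterand see only some of the earlier coordinates. Nonlinear iterations go back to Hechler \cite{Hechler}, and to Cummings \& Shelah \cite{CS95} at uncountable cardinals. For restricted memory, see Shelah \cite{Sh00}. The assignment of an interval of regular cardinals to each relational system resembles the method of \cite{GKMS}. In place of a preservation theorem for iterations, we will use automorphisms together with the game from section \ref{s:notation}.

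\subsection{A Symmetric Iteration}

\begin{dfn}
A \textbf{frame} of height $\lambda$ is a set $\Omega=\Omega'\times\kappa$ of coordinates, where each $\xi\in\Omega$ has
\begin{itemize}
\item a \textbf{level} $\ell(\xi)<\lambda$,
\item a \textbf{type} $\sR_\xi$, which is an admissible system, with factors $\langle X^\xi_\alpha,Y^\xi_\alpha,\sqsubset^\xi_\alpha\rangle$, and
\item a \textbf{memory} $A_\xi\subseteq\Omega_{\ell(\xi)}$, where $\Omega_\zeta=\{\xi'\in\Omega\mid\ell(\xi')<\zeta\}$.
\end{itemize}
Coordinates with the same component in $\Omega'$ are called \textbf{twins}. We require that twins have the same level, type and memory, and that each memory is closed under twins.
\end{dfn}

A \textbf{nice name} for an element of a product $\prod_{\alpha<\kappa}Z_\alpha$ is a sequence of $\kappa$ functions, of which the $\alpha$-th maps a maximal antichain into $Z_\alpha$.

\begin{dfn}
Given a frame, we define $\bP_\zeta$ by recursion on $\zeta\le\lambda$, and we put $\bP=\bP_\lambda$. A condition $p\in\bP_\zeta$ is a function with $\dom(p)\in[\Omega_\zeta]^{<\kappa}$ and $p(\xi)=(s^p_\xi,F^p_\xi)$, such that for some $\delta\in C_{\sR_\xi}$:
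\begin{itemize}
\item the \textbf{stem} $s^p_\xi$ belongs to $\prod_{\alpha<\delta}Y^\xi_\alpha$, and
\item $F^p_\xi$ is a set of at most $|\delta|$ nice $\bP_{\ell(\xi)}$-names for challenges of $\sR_\xi$, each with support contained in $A_\xi$.
\end{itemize}
Here the \textbf{support} of a nice name is the union of the supports of the conditions in its antichains. The support of $p$ is the union of $\dom(p)$ and the supports of all names in the sets $F^p_\xi$.

We write $p\res\zeta$ for $p\res\Omega_\zeta$. We let $q\le p$ if $\dom(q)\supseteq\dom(p)$ and for each $\xi\in\dom(p)$ either $q(\xi)=p(\xi)$, or else $s^q_\xi\supsetneq s^p_\xi$, $F^q_\xi\supseteq F^p_\xi$ and
\[
q\res\ell(\xi)\Vdash\dot x(\alpha)\sqsubset^\xi_\alpha s^q_\xi(\alpha)\qquad\text{for all }\dot x\in F^p_\xi\text{ and }\alpha\in\dom(s^q_\xi)\setminus\dom(s^p_\xi).
\]
\end{dfn}

Transitivity follows by induction on $\zeta$. If $q\le p\res\zeta$ in $\bP_\zeta$, then $q$ together with the rest of $p$ is a common extension of $p$ and $q$. Hence $\bP_\zeta$ is a complete subforcing of $\bP$. In particular, a nice $\bP$-name with support in $\Omega_\zeta$ is a nice $\bP_\zeta$-name.

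\begin{lmm}\label{forcing basics}
$\bP$ is ${<}\kappa$-closed and $\kappa^+$-c.c., all supports have size at most $\kappa$, and $|\bP|\le|\Omega|^\kappa$. The union $y_\xi$ of the stems at $\xi$ in the generic filter is a response of $\sR_\xi$. It meets every challenge that has a nice name with support in $A_\xi$.
\end{lmm}
\begin{proof}
Given a descending sequence $\langle p_i\rangle$ of length less than $\kappa$, define $p$ by taking, at each coordinate, the union of the stems and the union of the sets of names. The length $\delta$ of $s^p_\xi$ lies in $C_{\sR_\xi}$. Distinct values $p_i(\xi)$ have stems of distinct lengths, so there are at most $|\delta|$ such values, and $|F^p_\xi|\le|\delta|$. Thus $p$ is a condition. By induction on $\zeta$, we have $p\res\zeta\le p_i\res\zeta$ for all $i$. We call $p$ the union of the sequence.

For $\xi\in\Omega$ and $\beta<\kappa$, the conditions with a stem of length greater than $\beta$ at $\xi$ are dense. This is clear below a condition $p$ with $\xi\notin\dom(p)$. Otherwise, take $\gamma\in C_{\sR_\xi}$ above $\beta$ and above the length of $s^p_\xi$. Extend $p\res\ell(\xi)$ to decide $\dot x\res\gamma$ for all $\dot x\in F^p_\xi$, and use admissibility to extend the stem to length $\gamma$.

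Say that a condition $p'$ \emph{enlarges} $p$ if at each $\xi\in\dom(p)$ it has the same stem as $p$ and at least the names of $p$. By closure and the previous paragraph, some $q\le p'$ properly lengthens all stems of $p'$. This $q$ extends every condition that $p'$ enlarges.

It follows that two conditions with the same stems on their common domain are compatible. All stems lie in $V_\kappa$, so the $\Delta$-system lemma gives the $\kappa^+$-c.c. The bounds on supports and on $|\bP|$ then follow by induction on $\zeta$. It also follows that any nice name for a challenge with support in $A_\xi$ belongs to $F^q_\xi$ for densely many $q$. Such a $q$ forces that $y_\xi$ meets this challenge.
\end{proof}

Let $\pi$ be a permutation of $\Omega$ that sends each coordinate to one of its twins. By recursion on levels, $\pi$ acts on conditions by
\[
(\pi p)(\pi\xi)=(s^p_\xi,\{\pi\dot x\mid\dot x\in F^p_\xi\}),
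\]
and on nice names through their antichains. Since $A_{\pi\xi}=A_\xi=\pi[A_\xi]$, this gives an automorphism of each $\bP_\zeta$. It fixes every nice name whose support it fixes pointwise.

If $c$ is a coordinate of type $\sC$ and $\sR$ is a product system, let $x^{\sR}_c$ be the challenge of $\sR$ whose value at $\alpha$ is $y_c(\alpha)$ if this lies in $X_\alpha$, and a fixed element of $X_\alpha$ otherwise. The next lemma is the central step of the construction.

\begin{lmm}\label{key}
Let $U\subseteq\Omega$ be closed under twins, and let $c\in U$ have type $\sC$. Call $\xi$ \textbf{active} if $\xi\notin U$ and $A_\xi\cap U\ne\varnothing$. Suppose that $\sR$ is nontrivial and is not generated by the types of the active coordinates. If $\dot y$ is a nice name for a response of $\sR$ whose support is disjoint from $U$, then $\bP$ forces that $\dot y$ does not meet $x^{\sR}_c$.
\end{lmm}
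\begin{proof}
Suppose that $p_0$ forces $x^{\sR}_c(\alpha)\sqsubset_\alpha\dot y(\alpha)$ for all $\alpha\ge\alpha_0$, where $c\in\dom(p_0)$. We will show that $\sR$ is generated by the types of the active coordinates.

Build a descending sequence $\langle p_\delta\mid\delta<\kappa\rangle$, taking unions at limits, so that the stems of $p_{\delta+1}$ on $\dom(p_\delta)$ have length greater than $\delta$. There is a club $C$ of limit ordinals $\delta>\alpha_0$ for which all stems of $p_\delta$ have length exactly $\delta$. Enumerate the active coordinates in $\bigcup_\delta\dom(p_\delta)$ as $\langle\xi_i\mid i<\eta\rangle$, without repetitions and with nondecreasing levels. Put $\sS_i=\sR_{\xi_i}$ and $a_\delta=\{i\mid\xi_i\in\dom(p_\delta)\}$.

Fix $\delta\in C$ and $\gamma>\delta$, write $p=p_\delta$, and let $X$ be the set of challenges of $\sR\res[\delta,\gamma)$. Then $|X|<\kappa$. Choose $\gamma'\ge\max\{\gamma,|X|\}$ that lies in $C_{\sR_\xi}$ for all $\xi\in\dom(p)$. We have to find a winning strategy for Cut in $\mathcal G_{\delta,\gamma,\gamma'}(\sR,\langle\sS_i\mid i\in a_\delta\rangle)$.

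\smallskip\noindent\emph{Copies of $p$.} For $x\in X$, let $p^x\le p$ be obtained by appending $x$ to the stem at $c$. Every coordinate has $\kappa$ twins, so we can choose permutations $\pi_x$ as above that fix $\Omega\setminus U$ pointwise and for which the sets $\pi_x[\dom(p)\cap U]$ are pairwise disjoint. Let $r_x=\pi_xp^x$. Since $\pi_x\dot y=\dot y$,
\begin{equation}\label{copy}
r_x\Vdash x(\alpha)\sqsubset_\alpha\dot y(\alpha)\quad\text{for all }\alpha\in[\delta,\gamma).
\end{equation}
The coordinates $\xi\in\bigcup_x\dom(r_x)$ are of three kinds.
\begin{itemize}
\item If $\xi\in U$, then $\xi\in\dom(r_x)$ for exactly one $x$.
\item If $\xi\notin U$ is not active, then $r_x(\xi)=p(\xi)$ for all $x$, since the names in $F^p_\xi$ have support disjoint from $U$.
\item If $\xi$ is active, then $\xi=\xi_i$ for some $i\in a_\delta$, and $r_x(\xi)=(s^p_\xi,\pi_x[F^p_\xi])$.
\end{itemize}

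\smallskip\noindent\emph{The strategy.} Let $\langle\zeta_j\mid j<j^*\rangle$ list the levels that occur in $\dom(p)$ in increasing order, and let $\zeta_{j^*}=\lambda$. Let $X^j$ be the set of $x$ that survive all rounds $i$ with $\ell(\xi_i)<\zeta_j$. During the play, Cut builds a descending sequence of conditions $q_j\in\bP_{\zeta_j}$ such that
\begin{equation}\label{invariant}
q_j\le r_x\res\zeta_j\quad\text{for all }x\in X^j.
\end{equation}
All choices are made according to a fixed well-order. We let $q_0=\varnothing$ and take unions at limits. This preserves \eqref{invariant}, because the order is checked one coordinate at a time.

Given $q_j$, Cut finds $q'\le q_j$ in $\bP_{\zeta_j}$ that decides $\dot z\res[\delta,\gamma')$ for all $\dot z\in F^{r_x}_{\xi_i}$, all $x\in X$, and all $i\in a_\delta$ with $\ell(\xi_i)=\zeta_j$. This is possible by closure. In each of these rounds $i$, Cut plays as $\psi_i(x)$ the set of values decided for the names in $F^{r_x}_{\xi_i}$, which has size at most $|\delta|$. Let $v_i$ be the answer of Choose.

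After these rounds, let $q_{j+1}$ consist of $q'$ and the following entries on level $\zeta_j$. At each of the active coordinates $\xi_i$ just considered, put
\[
q_{j+1}(\xi_i)=\Bigl(s^p_{\xi_i}\cup v_i,\ \textstyle\bigcup_{x\in X^{j+1}}F^{r_x}_{\xi_i}\Bigr).
\]
The stem has length $\gamma'$ and there are at most $|X|\cdot|\delta|\le|\gamma'|$ names, so this entry is permitted. At every other coordinate $\xi$ of level $\zeta_j$ that lies in $\dom(r_x)$ for some $x\in X^{j+1}$, put $q_{j+1}(\xi)=r_x(\xi)$. By the list above, there is no conflict. If $x\in X^{j+1}$, then $q'$ forces that $v_i$ meets every name in $F^{r_x}_{\xi_i}$ throughout $[\delta,\gamma')$. Hence \eqref{invariant} holds for $j+1$.

At the end of the play, $q_{j^*}$ extends $r_x$ for every survivor $x$. Extend $q_{j^*}$ to decide $\dot y\res[\delta,\gamma)$. By \eqref{copy}, the decided value meets all survivors, so Cut has won.
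\end{proof}

We now choose a frame. The model $\bW$ below is needed because we will later want $2^\kappa$ to be large already in the ground model.

\begin{thm}\label{main forcing}
Suppose that $\bV$ is a $\kappa^+$-c.c.\ extension, possibly trivial, of a model $\bW$ of $\GCH$. Let $\cF$ be a set of nontrivial systems and let $\lambda>\kappa$ be regular. For $\sR\in\cF$, let $B(\sR)$ be a regular cardinal and $D(\sR)$ a cardinal with
\[
\kappa<B(\sR)\le\lambda\le\cf(D(\sR)).
\]
Let $\chi$ be a cardinal at least as large as $\lambda$, $|\cF|$ and all $D(\sR)$, and put
\[
\cF_\mu=\{\sS\in\cF\mid\mu\notin[B(\sS),D(\sS)]\}.
\]
Then a ${<}\kappa$-closed $\kappa^+$-c.c.\ forcing of size at most $\chi^\kappa$ forces $\fb_\kappa\ge\lambda$ and, for all $\sR\in\cF$:
\begin{enumerate}
\item $B(\sR)\le\fb(\sR)$ and $\fd(\sR)\le D(\sR)$;
\item $\fb(\sR)\le\mu\le\fd(\sR)$ for every regular $\mu\in(\kappa,\chi]$ such that, in $\bV$, the system $\sR$ is not generated by $\cF_\mu$. In particular, this holds for $\mu=\lambda$.
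\end{enumerate}
\end{thm}
\begin{proof}
Put $B(\sD)=D(\sD)=\lambda$. For regular $\mu\in(\kappa,\chi]$ let $T_\mu=\{\mu\}\times\mu$, and let $T$ be the union of these sets. For $\sR\in\cF\cup\{\sD\}$, let
\[
T_{\sR}=\textstyle\bigcup\{T_\mu\mid B(\sR)\le\mu\le D(\sR)\}.
\]
A \emph{label} is a set $L\in\bW$ with $L\subseteq T$, $|L|<\lambda$ and $|L\cap T_\mu|<\mu$ for all $\mu$. Cardinals and cofinalities above $\kappa$ agree in $\bW$ and $\bV$. So, by $\GCH$ in $\bW$, at most $D(\sR)$ labels are contained in $T_{\sR}$.

The frame has two sorts of coordinates, where in both cases the last entry $n<\kappa$ distinguishes twins.
\begin{itemize}
\item For $t\in T$, the coordinates $(0,\sC,\{t\},n)$ have level $0$, type $\sC$ and empty memory.
\item For $\zeta<\lambda$, $\sR\in\cF\cup\{\sD\}$ and a label $L\subseteq T_{\sR}$, the coordinates $(\zeta,\sR,L,n)$ have level $\zeta$, type $\sR$ and memory $\{\xi\in\Omega_\zeta\mid L_\xi\cap T_{\sR}\subseteq L\}$.
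\end{itemize}
Here $L_\xi$ denotes the third entry of $\xi$, which is always a label. We have $|\Omega|\le\chi$. Let $\bP$ be the associated forcing.

(1) Let $\sR\in\cF\cup\{\sD\}$, and take fewer than $B(\sR)$ nice names for challenges of $\sR$. The union $N$ of their supports has size less than $B(\sR)$, so $N\subseteq\Omega_\zeta$ for some $\zeta<\lambda$. By the chain condition of $\bV$ over $\bW$, there is a set $\mathcal L\in\bW$ of fewer than $B(\sR)$ labels that contains $L_\xi$ for all $\xi\in N$. Then $L=T_{\sR}\cap\bigcup\mathcal L$ is a label, and $N$ lies in the memory of $(\zeta,\sR,L,0)$. By Lemma \ref{forcing basics}, the generic response at this coordinate meets all the given challenges. There are at most $D(\sR)$ coordinates of type $\sR$, so both inequalities follow. For $\sR=\sD$ we obtain $\fb_\kappa\ge\lambda$.

(2) For $t\in T_\mu$ let $U_t=\{\xi\mid t\in L_\xi\}$ and $c_t=(0,\sC,\{t\},0)\in U_t$. If $\xi\notin U_t$ and $A_\xi\cap U_t\ne\varnothing$, then $t\notin T_{\sR_\xi}$, so $\sR_\xi\in\cF_\mu\cup\{\sD\}$. By Lemma \ref{basic}(2), we may therefore apply Lemma \ref{key} to $U_t$ and $c_t$.

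Let $\dot y$ be a nice name for a response of $\sR$. Its support has size at most $\kappa$, and each label contains fewer than $\mu$ elements of $T_\mu$. So the support intersects $U_t$ for fewer than $\mu$ many $t\in T_\mu$. Consequently each response in the extension meets $x^{\sR}_{c_t}$ for fewer than $\mu$ many $t\in T_\mu$. These challenges form an unbounded set. As $\mu$ is regular, at least $\mu$ responses are needed to meet them all. For the last sentence of (2), note that $\cF_\lambda=\varnothing$.
\end{proof}

\subsection{Separating Antilocalisation \& Anti-avoidance Cardinals}

Call a forcing \textbf{mild} if it preserves cofinalities and is ${<}\kappa$-distributive. The next two theorems show that the restrictions from section \ref{s:relations} are the only ones in their respective settings. In both, the mild forcing can be taken ${<}\kappa$-closed and $\kappa^+$-c.c.\ whenever it exists.

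\begin{thm}\label{easton sparse}
Assume $\GCH$. Let $\cP$ be a nonempty set of sparse pairs, and let $B$ and $D$ be functions from $\cP$ to the regular cardinals. There is a mild forcing that forces
\[
\binf{b,h}=B(b,h)\quad\text{and}\quad\dinf{b,h}=D(b,h)\qquad\text{for all }(b,h)\in\cP
\]
if and only if the following hold:
\begin{enumerate}[label=(\roman*)]
\item some regular $\lambda$ satisfies $\kappa<B(b,h)\le\lambda\le D(b,h)$ for all $(b,h)\in\cP$;
\item if $\cQ\subseteq\cP$ covers $(b,h)\in\cP$, then $B(b,h)\ge\min_{q\in\cQ}B(q)$;
\item if $\cQ\subseteq\cP$ covers $(b,h)\in\cP$, then $D(b,h)\le\prod_{q\in\cQ}D(q)$.
\end{enumerate}
Moreover, a function $D$ with arbitrary cardinal values can be realised as $(b,h)\mapsto\dinf{b,h}$ by a mild forcing if and only if its values have cofinality greater than $\kappa$ and (iii) holds.
\end{thm}
\begin{proof}
Mild forcing preserves $\GCH$ below $\kappa$, sparseness, and products of fewer than $\kappa$ cardinals. The conditions are therefore necessary, by Lemma \ref{sparse zfc} and by Theorem \ref{middle} applied to $b^*(\alpha)=\theta_{\alpha+1}$.

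For sufficiency in the last assertion, put $B(b,h)=\lambda=\kappa^+$. In both cases, apply Theorem \ref{main forcing} to $\cF=\{\AL_{b,h}\mid(b,h)\in\cP\}$. We identify each pair with its system. Fix $(b,h)\in\cP$.

For $\mu=B(b,h)$ we have $\cF_\mu=\{q\mid B(q)>\mu\}$. By (ii), no subset of $\cF_\mu$ covers $(b,h)$. Lemma \ref{sparse game} and Theorem \ref{main forcing} give $\binf{b,h}=\mu$.

Let $\nu$ be the value of $\dinf{b,h}$ in the extension, so that $\lambda\le\nu\le D(b,h)$. Lemma \ref{sparse zfc} gives $\cf(\nu)>\kappa$, and hence $\nu^{<\kappa}=\nu$ in the ground model. Suppose that $\nu<D(b,h)$. By (iii), no subset of $\cF_{\nu^+}=\{q\mid D(q)\le\nu\}$ covers $(b,h)$. Then Lemma \ref{sparse game} and Theorem \ref{main forcing} give $\dinf{b,h}\ge\nu^+$, a contradiction.
\end{proof}

The next theorem applies in particular to the set of all nontrivial systems of the forms $\sD_b$, $\ED_b$, $\sL_{b,h}$ and $\AL_{b,h}$ in the ground model.

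\begin{thm}\label{easton general}
Assume $\GCH$. Let $\cF$ be a set of nontrivial systems, and let $B$ be a function from $\cF$ to the regular cardinals above $\kappa$. The following are equivalent.
\begin{enumerate}
\item Some mild forcing forces $\fb(\sR)=B(\sR)\le\fb_\kappa$ for all $\sR\in\cF$.
\item No $\sR\in\cF$ is generated by $\{\sS\in\cF\mid B(\sS)>B(\sR)\}$.
\end{enumerate}
\end{thm}
\begin{proof}
If (2) holds, apply Theorem \ref{main forcing} with a regular $\lambda$ above all values of $B$, with $D$ constantly $\lambda$, and with $\mu=B(\sR)$.

Suppose that (1) holds and that $\sR$ is generated by the family in (2). This family is nonempty by Lemma \ref{basic}(1), so $\fb_\kappa>B(\sR)$ in the extension. By Lemma \ref{basic}(3) and Theorem \ref{necessity}, we get $\fb(\sR)>B(\sR)$ there, a contradiction.
\end{proof}

For a simple example without any assumption of sparseness, we can compare two bounds. The case $h=h'=2$ separates eventual difference numbers and their duals.

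\begin{crl}
Assume $\GCH$. Let $\AL_{b,h}$ and $\AL_{b',h'}$ be nontrivial, with $h'(\alpha)<b'(\alpha)$ for all $\alpha$ and $b(\delta)<b'(\delta)$ for stationarily many $\delta$. Then a mild forcing forces
\[
\binf{b,h}<\binf{b',h'}=\dinf{b',h'}<\dinf{b,h}.
\]
\end{crl}
\begin{proof}
Stationarily many $\delta$ satisfy $\delta<b(\delta)<b'(\delta)$. Consider a game for $\AL_{b,h}$ at such a $\delta$, with $\gamma=\delta+1$ and all $\sS_i=\AL_{b',h'}$. Choose can let all singleton subsets of $b(\delta)$ survive, since $b(\delta)\cdot h'(\alpha)<b'(\alpha)$ for $\alpha\ge\delta$. So $\AL_{b,h}$ is not generated by $\{\AL_{b',h'}\}$. Apply Theorem \ref{main forcing} with $\lambda=\kappa^{++}$, assigning the values $(\kappa^+,\kappa^{+++})$ to $\AL_{b,h}$ and $(\lambda,\lambda)$ to $\AL_{b',h'}$.
\end{proof}

We can now obtain the largest possible number of values on either side.

\begin{thm}\label{many}
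Assume $\GCH$. Let $\kappa<\lambda\le\chi$ be cardinals, with $\lambda$ regular and $\cf(\chi)>\kappa$. There is a ${<}\kappa$-closed $\kappa^+$-c.c.\ extension in which $2^\kappa=\chi$ and, for nontrivial parameters,
\begin{enumerate}
\item each of the four families on the $\fb$-side takes every regular value in $(\kappa,\lambda]$, and
\item each of the four families on the $\fd$-side takes every regular value in $[\lambda,\chi]$.
\end{enumerate}
For $\binf{b,h}$ and $\dinf{b,h}$, all these values occur with one fixed $b$, and also with one fixed $h$.
\end{thm}
\begin{proof}
First add $\chi$ many $\kappa$-Cohen reals. In the resulting model $2^\kappa=\chi^\kappa=\chi$, and $\GCH$ holds below $\kappa$. The branches of ${}^{<\kappa}2$ give a family $\mathcal E$ of $\chi$ cofinal subsets of $\kappa$ with pairwise bounded intersections.

Let $\theta_\alpha=\aleph_{\omega\cdot\alpha}$. For each $E\in\mathcal E$ we define three sparse pairs by $h(\alpha)=\theta_\alpha^{+m}$ and $b(\alpha)=\theta_\alpha^{+n}$, where the interval $[m,n]$ is given by this table:
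\[
\begin{array}{l|ccc}
 & \text{first pair} & \text{second pair} & \text{third pair}\\\hline
\alpha\in E & [3,3] & [5,6] & [7,8]\\
\alpha\notin E & [2,2] & [4,6] & [7,9]
\end{array}
\]
No pair is covered by a set of other pairs. Indeed, given a pair for $E$ and fewer than $\kappa$ other pairs, cofinally many $\alpha\in E$ lie outside all the sets $E'\ne E$ involved. At such an $\alpha$, the interval of the given pair contains none of the intervals of the others.

Choose regular-valued $B$ and $D$ so that, in each column, $B$ ranges over the regular cardinals in $(\kappa,\lambda]$ and $D$ over those in $[\lambda,\chi]$. A pair $q$ does not belong to $\cF_\mu$ for $\mu\in\{B(q),D(q)\}$. So, by Lemma \ref{sparse game}, the forcing of Theorem \ref{main forcing} realises $B$ and $D$. It keeps $2^\kappa=\chi$, since it is $\kappa^+$-c.c.\ and has size at most $\chi$.

The second column has a fixed $b$, and the third has a fixed $h$. The first column consists of pairs $(e,e)$ to which Lemmas \ref{sierpinski} and \ref{collapse} apply. This gives the same values for the other three pairs of families.
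\end{proof}

Taking $\chi=\aleph_\chi>\lambda$ gives $2^\kappa$ many values in each family on the $\fd$-side. At the same time, the number of values on the $\fb$-side can be made as large as desired by the choice of $\lambda$. Taking $\lambda=\chi$ inaccessible gives $2^\kappa$ many values in each family on the $\fb$-side. By Corollary \ref{no both}, no mild extension of a model of $\GCH$ combines the two outcomes, and the second cannot occur there unless $2^\kappa$ is weakly inaccessible.

\subsection{The Radin model}

To have $2^\kappa$ many values on both sides, we must make $\GCH$ fail on a club subset of $\kappa$. We use Radin forcing with a measure sequence of length $\kappa^+$ over a model where $2^\kappa$ is large, as in Woodin's model for the failure of $\diamondsuit_\kappa$, see \cite{BZ}. Our computation of scales is modelled on the one for Prikry forcing by Jech \cite{Jech}.

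Let $j:\bV\to M$ be an elementary embedding with critical point $\kappa$, where $M$ is closed under $2^\kappa$-sequences. Define by recursion
\[
u_\tau=\langle\kappa\rangle^\frown\langle U_{\tau'}\mid\tau'<\tau\rangle\qquad\text{and}\qquad U_\tau=\{A\subseteq V_\kappa\mid u_\tau\in j(A)\},
\]
and let $u=u_{\kappa^+}$. For a measure sequence $w$, we write $\kappa(w)$ for its first entry and $\mathbb R_w$ for the part of Radin forcing up to and including $w$. Items (1)--(3) below are standard, see \cite[section 5.1]{Gitik}. Item (4) is the representation lemma of \cite[section 2.2]{BZ}.

\begin{fct}\label{radin facts}
Let $G$ be $\mathbb R_u$-generic, let $\langle w_\alpha\mid\alpha<\kappa\rangle$ be the generic sequence of measure sequences, and put $\kappa_\alpha=\kappa(w_\alpha)$.
\begin{enumerate}
\item $\mathbb R_u$ is $\kappa^+$-c.c., has size $2^\kappa$, preserves cardinals, and keeps $\kappa$ inaccessible.
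\item The $\kappa_\alpha$ enumerate a club in $\kappa$, and each $A\in\bigcap_{\tau<\kappa^+}U_\tau$ contains almost all $w_\alpha$.
\item $\mathbb R_w$ is a union of $\kappa(w)$ linked sets. Each bounded subset of $\kappa_{\alpha+1}$ in $\bV[G]$ lies in the intermediate extension by $\mathbb R_{w_\alpha}$.
\item If $\langle x_\alpha\mid\alpha<\kappa\rangle\in\bV[G]$ and $x_\alpha\subseteq\kappa_\alpha$, then there is a function $N\in\bV$ such that $N(w_\alpha)$ is an $\mathbb R_{w_\alpha}$-name for $x_\alpha$ for almost all $\alpha$.
\end{enumerate}
\end{fct}

\begin{thm}\label{radin}
Assume $\GCH$. Let $\kappa$ be supercompact, and let $\chi$ be a cardinal with $\cf(\chi)>\kappa$. There is an extension that preserves all cardinals ${\ge}\kappa$, in which $\kappa$ is inaccessible, $2^\kappa=\chi$, and the following holds. For every successor cardinal $\nu>\kappa$ with $\nu^+<\chi$ there are $e$ and $\hat e$ such that the systems $\sD_e$, $\sL_{e,e}$, $\AL_{e,e}$ and $\ED_{\hat e}$ are nontrivial and all eight associated cardinals equal $\nu^+$.

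In particular, if $\chi=\aleph_\chi$, then each of the eight families takes $2^\kappa$ many values.
\end{thm}
\begin{proof}
Force with Laver's preparation \cite{Laver}, which has size $\kappa$, and then add $\chi$ many $\kappa$-Cohen reals. Call the result $\bV$. In $\bV$, the cardinal $\kappa$ is supercompact and $2^\kappa=\chi$. Every successor $\nu>\kappa$ has a Sierpi\'nski sequence in $\bV$, by Lemma \ref{sierpinski}. Indeed, $2^\nu=\nu^+$ holds after the preparation, and each partial function from $\nu$ to $\nu^+$ is added by a factor of the Cohen forcing of size at most $\nu$.

Let $\langle z_\beta\mid\beta<\chi\rangle$ list distinct subsets of $\kappa$. By \cite{Laver} there is a Laver function $l:\kappa\to V_\kappa$ in $\bV$. So we can choose $j:\bV\to M$ with critical point $\kappa$ such that $M$ is closed under $\chi$-sequences and $j(l)(\kappa)=\langle z_\beta\mid\beta<\chi\rangle$. Let $f_\beta(\delta)$ be the first position of $z_\beta\cap\delta$ in the sequence $l(\delta)$, or $0$ if this is undefined. Then $f_\beta\in\gbs$ and
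\[
j(f_\beta)(\kappa)=\beta\qquad\text{for all }\beta<\chi.
\]
Derive $u$ from $j$, and let $G$ be $\mathbb R_u$-generic. By Fact \ref{radin facts}(1), $\kappa$ is inaccessible and $2^\kappa=\chi$ in $\bV[G]$. By Fact \ref{radin facts}(2), if $A\in\bV$ is a subset of $\kappa$ with $\kappa\in j(A)$, then $\kappa_\alpha\in A$ for almost all $\alpha$.

Fix $\nu$, and put $\mu=\nu^+$ and $\nu_\alpha=f_\nu(\kappa_\alpha)$. The Sierpi\'nski sequence for $\nu$ belongs to $M$. Hence the following hold in $\bV$ for all $\alpha$ from some $\alpha_0$ on:
\begin{itemize}
\item $\nu_\alpha$ is a successor cardinal above $\kappa_\alpha$, and it has a Sierpi\'nski sequence;
\item $f_\mu(\kappa_\alpha)=\nu_\alpha^+$, and $\kappa_\alpha$ is closed under $f_\mu$;
\item $l(\kappa_\alpha)$ is an injective sequence of subsets of $\kappa_\alpha$ of length greater than $\nu_\alpha^+$.
\end{itemize}
Thus $\kappa_\alpha<\nu_\alpha<\nu_\alpha^+<\kappa_{\alpha+1}$. By Fact \ref{radin facts}(3) and Lemma \ref{sierpinski}, $\nu_\alpha$ still has a Sierpi\'nski sequence in $\bV[G]$. So Lemma \ref{collapse} applies in $\bV[G]$ to $\langle\nu_{\alpha_0+i}\mid i<\kappa\rangle$, and gives $e$ and $\hat e$.

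It remains to show that $\fb(\sD_e)=\fd(\sD_e)=\mu$. Put $g_\beta(\alpha)=f_\beta(\kappa_\alpha)$. For $\beta<\beta'\le\mu$ we have $g_\beta<^*g_{\beta'}$. As $\mu$ is regular, it suffices to prove that each $g\in\prod_{\alpha\ge\alpha_0}\nu_\alpha^+$ in $\bV[G]$ satisfies $g<^*g_\beta$ for some $\beta<\mu$.

Apply Fact \ref{radin facts}(4) to the sets $x_\alpha=l(\kappa_\alpha)(g(\alpha))$ to obtain $N$. In $\bV$, let $H(w)$ be the set of $\beta<f_\mu(\kappa(w))$ such that some condition of $\mathbb R_w$ forces $N(w)=l(\kappa(w))(\beta)$. We put $H(w)=\varnothing$ if this is meaningless or if $l(\kappa(w))$ is not injective. Then $g(\alpha)\in H(w_\alpha)$ for almost all $\alpha$, and $|H(w)|\le\kappa(w)$ by Fact \ref{radin facts}(3).

By elementarity, each $j(H)(u_\tau)$ is a subset of $\mu$ of size at most $\kappa$. Since $\mu>\kappa^+$ is regular, a single $\beta<\mu$ includes these sets for all $\tau<\kappa^+$. This means that
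\[
\{w\mid H(w)\subseteq f_\beta(\kappa(w))\}\in\textstyle\bigcap_{\tau<\kappa^+}U_\tau.
\]
By Fact \ref{radin facts}(2), we conclude that $g<^*g_\beta$.
\end{proof}

Conversely, suppose that both sides take $2^\kappa$ many values. By Corollary \ref{no both}, we have $2^\nu>\nu^+$ on a club of $\nu<\kappa$, and in particular at singular strong limit cardinals. By Gitik \cite{GitikSCH}, this has at least the consistency strength of a measurable cardinal $\mu$ of Mitchell order $\mu^{++}$. So the analogue of the theorem of \cite{CKM} cannot be obtained from inaccessible cardinals alone.

\section{Discussion}\label{s:discussion}

The number of values in Theorems \ref{many} and \ref{radin} is optimal, but our description of the possible assignments of values has some gaps. We have not treated singular values on the $\fb$-side. On the $\fd$-side, Theorem \ref{main forcing} gives a sufficient condition for arbitrary nontrivial parameters, but we have an exact criterion only for sparse ones. What is missing is a dual of Theorem \ref{necessity}, whose proof combines $\kappa$ many responses.

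\begin{qst}
Suppose that $\sR$ is generated by $\cF$, and that $\fd(\sS)=\kappa^+$ for all $\sS\in\cF\cup\{\sD\}$. Must $\fd(\sR)=\kappa^+$?
\end{qst}

In Theorem \ref{necessity}, the cardinal $\fb_\kappa$ is used to find a club that is almost contained in many given clubs. For sparse parameters it is not needed, by Lemmas \ref{sparse zfc} and \ref{sparse game}.

\begin{qst}
Can $\fb_\kappa$ be omitted from Theorems \ref{necessity} and \ref{easton general}?
\end{qst}

Finally, the two bounds on consistency strength in the previous subsection are far apart.

\begin{qst}
What is the exact consistency strength of an inaccessible $\kappa$ at which $\binf{b,h}$ and $\dinf{b,h}$ both take $2^\kappa$ many values?
\end{qst}

\begin{thebibliography}{GKMS22}

\bibitem[BBFM18]{BBFM} J. Brendle, A. Brooke-Taylor, S.-D. Friedman and D. C. Montoya. Cicho\'n's diagram for uncountable cardinals. \emph{Israel J. Math.} 225, 2018.

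\bibitem[Bla10]{Blass} A. Blass. Combinatorial cardinal characteristics of the continuum. In \emph{Handbook of Set Theory}. Springer, 2010.

\bibitem[BZ21]{BZ} O. Ben-Neria and J. Zhang. Compactness and guessing principles in the Radin extensions. arXiv:2105.01037.

\bibitem[CKM21]{CKM} M. A. Cardona, L. D. Klausner and D. A. Mej\'ia. Continuum many different things: localisation, anti-localisation and Yorioka ideals. arXiv:2110.11614.

\bibitem[CS95]{CS95} J. Cummings and S. Shelah. Cardinal invariants above the continuum. \emph{Ann. Pure Appl. Logic} 75, 1995.

\bibitem[Git91]{GitikSCH} M. Gitik. The strength of the failure of the singular cardinal hypothesis. \emph{Ann. Pure Appl. Logic} 51, 1991.

\bibitem[Git10]{Gitik} M. Gitik. Prikry-type forcings. In \emph{Handbook of Set Theory}. Springer, 2010.

\bibitem[GKMS22]{GKMS} M. Goldstern, J. Kellner, D. A. Mej\'ia and S. Shelah. Cicho\'n's maximum without large cardinals. \emph{J. Eur. Math. Soc.} 24, 2022.

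\bibitem[GS93]{GS93} M. Goldstern and S. Shelah. Many simple cardinal invariants. \emph{Arch. Math. Logic} 32, 1993.

\bibitem[Hec74]{Hechler} S. H. Hechler. On the existence of certain cofinal subsets of ${}^\omega\omega$. In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part II, 1974.

\bibitem[Jec90]{Jech} T. Jech. On the cofinality of countable products of cardinal numbers. In \emph{A Tribute to Paul Erd\H{o}s}. Cambridge University Press, 1990.

\bibitem[Lav78]{Laver} R. Laver. Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing. \emph{Israel J. Math.} 29, 1978.

\bibitem[Mil14]{Miller} A. W. Miller. The onto mapping property of Sierpinski. arXiv:1408.2851.

\bibitem[Ros26]{Ros} A. Ros{\l}anowski. A case for clubs. arXiv:2607.23923.

\bibitem[She00]{Sh00} S. Shelah. Covering of the null ideal may have countable cofinality. \emph{Fund. Math.} 166, 2000.

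\bibitem[vdV23]{vdV} T. van der Vlugt. Cardinal characteristics on bounded generalised Baire spaces. arXiv:2307.14118.

\bibitem[vdV24]{vdVsep} T. van der Vlugt. Separating many localisation cardinals on the generalised Baire space. \emph{J. Symb. Log.} 89, 2024.

\end{thebibliography}

\end{document}
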